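\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bD}{\mathfrak{D}}
\newcommand{\bT}{\mathfrak{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Csp}{\operatorname{CSP}}
\newcommand{\Nsp}{\operatorname{NSP}}
\newcommand{\cv}{^{\smile}}

\title{A Complexity Dichotomy for Relation Algebras\\ with a Normal Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calculi for qualitative reasoning, such as RCC5 and Allen's interval algebra, are finite relation algebras. In 1996 Hirsch asked for which of these algebras the network satisfaction problem is tractable. We answer this question for all finite relation algebras with a normal representation: the problem is solvable in Datalog or NP-complete, and the border is an explicit condition on the composition table. This confirms the infinite-domain tractability conjecture for all these problems. It also shows that solvability by $k$-consistency is decidable for these algebras, which answers a question of Bodirsky and Kn\"auer. The proof does not require a Ramsey expansion.
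\end{abstract}

\tableofcontents

\section{Introduction}

For a relational structure $\bB$, the \emph{constraint satisfaction problem} $\Csp(\bB)$ asks whether a given conjunction of atomic formulas is satisfiable in $\bB$. Bulatov~\cite{Bul17} and Zhuk~\cite{Zhuk} proved that it is in P or NP-complete whenever $\bB$ is finite. The \emph{infinite-domain tractability conjecture} of Bodirsky and Pinsker (see~\cite{Book}) predicts the same for reducts of finitely bounded homogeneous structures. More precisely, it predicts that the CSP is in P unless the structure pp-constructs the complete graph $K_3$.

Qualitative spatial and temporal reasoning is one of the origins of this conjecture. A calculus in this area consists of finitely many basic binary relations and their composition table, that is, of a finite relation algebra $\bA$. The \emph{network satisfaction problem} $\Nsp(\bA)$ asks whether a set of constraints, each a disjunction of basic relations on a pair of variables, can be satisfied. Hirsch~\cite{Hirsch96} called the task of determining the complexity of $\Nsp(\bA)$ for all $\bA$ the \emph{Really Big Complexity Problem}. In general $\Nsp(\bA)$ can be undecidable~\cite{Hirsch99}.

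Hirsch singled out the algebras with a \emph{normal representation}. These are the algebras whose atomic networks describe exactly the finite substructures of a homogeneous structure. They include the point algebra, Allen's interval algebra, RCC5, and every integral algebra with a flexible atom. Their network satisfaction problems are in NP and fall under the tractability conjecture~\cite{Normal}. Complexity classifications have been obtained for
\begin{enumerate}
\item the algebras with at most three atoms~\cite{CH,BK20};
\item the algebras with at most four atoms~\cite{Four};
\item the symmetric algebras with a flexible atom~\cite{BK22,BK23}.
\end{enumerate}

We classify all algebras with a normal representation.

\begin{theorem}\label{thm:intro}
Let $\bA$ be a finite relation algebra with a normal representation $\bB$. Then either $\Nsp(\bA)$ is solvable in Datalog, and hence in P, or $\bB$ pp-constructs $K_3$ and $\Nsp(\bA)$ is NP-complete. It is decidable from $\bA$ which case applies.
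\end{theorem}

Our starting point is the dichotomy of Bodirsky and Bodor~\cite{BB} for first-order expansions of the basic relations of RCC5. They ask when the complexity of an infinite-domain CSP is governed by a finite CSP on types. Their method needs a Ramsey expansion and a verification of their unique interpolation property, both specific to the calculus. For an arbitrary calculus no Ramsey expansion is available. Moreover, the finite CSP on types can be NP-hard when the network satisfaction problem is in P; this happens already for the point algebra.

We use instead that a constraint may offer equality as one of its alternatives. We show that, up to one degenerate construction, this forces the atoms of an algebra that does not pp-construct $K_3$ into a chain of \emph{layers}. Whether a triangle is allowed then depends only on its sides in the highest layer present and on the layers of its other sides. Within a layer, a forbidden triangle either comes from a linear order or permits the encoding of Boolean constraints. What remains is a finite list homomorphism problem for each layer.

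We do not settle the tractability conjecture in general, nor Hirsch's problem for algebras without a normal representation.

\subsection*{Related Work}
The closest results are those of Bodirsky and Kn\"auer. They obtained hardness criteria for normal representations~\cite{BK20}, one of which we reprove as Lemma~\ref{lem:index}. Their classification for symmetric algebras with a flexible atom~\cite{BK22} uses binary injective polymorphisms, Ramsey theory, and a conservative finite CSP on the atoms, which is a case of the reduction of Bodirsky and Mottet~\cite{BM}. We also use the first and the last of these tools. In~\cite{BK23} they related that class to conservative structures with binary relations, and left open whether solvability by $k$-consistency is decidable for normal representations. The obstruction in Section~\ref{sect:cons} is adapted from the digraph asteroidal triples of Hell and Rafiey~\cite{HR}. Modules go back to Gallai~\cite{Gallai}. The first step in the proof of Lemma~\ref{lem:prime} is a special case of a theorem of Marimon and Pinsker~\cite{MP}.

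\subsection*{Outline}
Sections~\ref{sect:ra}, \ref{sect:pp} and~\ref{sect:cons} contain what we need about relation algebras, pp-constructions, and finite conservative structures. The classification is stated in Section~\ref{sect:results}. The hardness half is proved in Sections~\ref{sect:ranking} and~\ref{sect:layers}, and the algorithm is given in Section~\ref{sect:datalog}.

\section{Normal Representations}\label{sect:ra}

A \emph{square representation} $\bB$ of a finite relation algebra $\bA$ identifies $\bA$ with a Boolean algebra of subsets of $B^2$ that contains the equality relation $\id$ and is closed under converse $R\cv$ and composition $R\circ S$. We view $\bB$ as a structure whose relations are all elements of $\bA$. The atoms of $\bA$ partition $B^2$, and we write $xy$ for the atom that contains $(x,y)$. We identify a set of atoms with its union.

A triple $(a,b,c)$ of atoms is \emph{allowed} if $c\le a\circ b$. We think of it as a \emph{triangle} with sides $xy=a$, $yz=b$ and $xz=c$, whose vertices need not be distinct. An \emph{atomic network} on a set $V$ assigns an atom $s(x,y)$ to each pair in $V^2$ so that $s(x,x)\le\id$, $s(y,x)=s(x,y)\cv$, and all triples $(s(x,y),s(y,z),s(x,z))$ are allowed. A \emph{realisation} of $s$ is a map $h\colon V\to B$ with $h(x)h(y)=s(x,y)$ for all $x,y$.

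The representation is \emph{normal} if it is homogeneous and every finite atomic network has a realisation. We may take $B$ to be countable, and then call $\bB$ a \emph{normal structure}. Normality amounts to the following \emph{extension property}, which we use throughout:
\begin{quote}
for every countable atomic network, each realisation of a finite subnetwork extends to a realisation of the whole network.
\end{quote}
In this case $\Nsp(\bA)$ is the problem $\Csp(\bB)$, and is in NP~\cite{Hirsch96,Normal}. The structure $\bB$ is a finite or $\omega$-categorical model-complete core, and the atoms are its orbits of pairs. We call $\bB$ \emph{transitive} if $\id$ is an atom.

{\bf Modules.} A non-empty set $U\subseteq B$ is a \emph{module} if $xz=yz$ for all $x,y\in U$ and $z\notin U$. It is \emph{proper} if $U\ne B$, and \emph{non-trivial} if it is proper and $|U|\ge2$. The union of a family of modules with connected intersection graph is a module. If $U,V$ are disjoint modules, then $U\times V$ is contained in one atom.

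A \emph{congruence} is an equivalence relation in $\bA$ whose classes are modules. Let $\bB$ be transitive. The classes of an equivalence relation $\theta\in\bA$ induce copies of one transitive normal structure $\bB_1$. If $\theta$ is a congruence, then the quotient $\bB_2$ is also a transitive normal structure, and $\bB$ is the lexicographic product $\bB_2[\bB_1]$. If in addition $|B_1|=2$, we call $\bB$ the \emph{double} of $\bB_2$.

\section{Primitive Positive Constructions}\label{sect:pp}

We refer to~\cite{Book,Wonder} for primitive positive (pp) definitions, interpretations and constructions. Call $\bB$ \emph{hard} if it pp-constructs $K_3$. Then $\Csp(\bB)$ is NP-hard. It is also inexpressible in fixed-point logic with counting, and hence in Datalog, by~\cite{ABD} (see~\cite{Book,BB}).

We use the following standard facts~\cite{Book,Wonder} about a normal structure $\bB$.
\begin{itemize}
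\item A relation is pp-definable in $\bB$ if and only if all polymorphisms of $\bB$ preserve it.
\item If a structure with a pp-interpretation in $\bB$, possibly with finitely many constants, is homomorphically equivalent to a hard structure, then $\bB$ is hard.
\item The graphs $K_n$ for $n\ge3$ are hard. So is $(\mathbb Q;\mathrm{Betw})$, where $\mathrm{Betw}(x,y,z)$ means that $x<y<z$ or $z<y<x$.
\item A Boolean structure $(\{0,1\};\ne,\rho)$ is hard if $\rho$ is preserved neither by the majority operation nor by $x\oplus y\oplus z$. This is a case of Schaefer's theorem~\cite{Schaefer}.
\end{itemize}
Since all unions of atoms are relations of $\bB$, an operation $f$ is a polymorphism if and only if the atom $f(x_1,\dots,x_k)f(y_1,\dots,y_k)$ is always one of $x_1y_1,\dots,x_ky_k$. Since there are finitely many orbits in each arity, the transitive closure of a pp-definable reflexive relation on a set of tuples is pp-definable.

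\section{Conservative Finite Structures}\label{sect:cons}

An operation is \emph{conservative} if it always returns one of its arguments.

\begin{theorem}[\cite{Bul11}; also a consequence of~\cite{BartoKozik}]\label{thm:bul}
Let $\bT$ be a finite structure with finite signature. Suppose that for every two-element subset of its domain there is a conservative polymorphism whose restriction to that subset is a semilattice operation or the majority operation. Then $\Csp(\bT)$ is solvable in Datalog.
\end{theorem}

Let $\bD$ be a finite structure whose relations are binary and closed under taking inverses. Its \emph{pair digraph} has the pairs $(a,b)$ with $a\ne b$ as vertices. A relation $R$ gives an arc $(a,b)\to(a',b')$ if
\[(a,a')\in R,\qquad (b,b')\in R,\qquad (a,b')\notin R.\]
In this case $R^{-1}$ gives the \emph{contrapositive} arc $(b',a')\to(b,a)$. A pair $(a,b)$ is \emph{invertible} if it lies in the same strong component as $(b,a)$.

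For $t,t'\in D^3$ and $i\in\{1,2,3\}$, write $t\Rightarrow_i t'$ if some relation $R$ of $\bD$ contains $(t_k,t'_k)$ for all $k$, and contains $(t_i,t'_k)$ for no $k\ne i$. The index $i$ is \emph{blocked} at $t$ if a possibly empty sequence of $\Rightarrow_i$-steps leads from $t$ to a triple $u$ such that $u_j=u_k$ for the two indices $j,k\ne i$, and $(u_i,u_j)$ is invertible. We call such a sequence an \emph{$i$-th leg}. An \emph{asteroidal triple} is a triple at which all three indices are blocked.

\begin{lemma}[cf.~\cite{HR}]\label{lem:dat}
If $\bD$ has no asteroidal triple, then for every two-element subset of $D$ some conservative polymorphism of $\bD$ restricts to a semilattice operation or to the majority operation.
\end{lemma}

\begin{proof}
Suppose that $(b,a)$ is not reachable from $(a,b)$, and let $Z$ be the set of pairs reachable from $(a,b)$. By contraposition, $Z$ contains no pair together with its reverse. Put $f(x,y):=y$ if $(y,x)\in Z$, and $f(x,y):=x$ otherwise. As $Z$ is closed under arcs, $f$ is a polymorphism. It satisfies $f(a,b)=f(b,a)=a$ and is the first projection on every invertible pair. This settles the non-invertible pairs.

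Call a triple \emph{reduced} if any two distinct entries form an invertible pair. For $f$ as above and indices $i,k$, replacing $t_i$ by $f(t_i,t_k)$ is an endomorphism of $\bD^3$ that fixes all reduced triples and creates no new entries. One or two such maps decrease the number of distinct entries of any given non-reduced triple. So some composition $\psi$ of these maps has only reduced triples in its image.

For reduced $t$ let $g(t):=t_i$, where $i$ is the least index not blocked at $t$. Then $g\circ\psi$ is conservative and is the majority operation on every invertible pair. To see that it is a polymorphism, let $t,t'$ be reduced and related by $R$ in every coordinate. Let $i$ and $j$ be the indices chosen at $t$ and $t'$, and suppose that $(t_i,t'_j)\notin R$. Then $t_i\neq t_j$ and $t'_i\ne t'_j$. Let $k$ be the third index.

If $(t_i,t'_k)\in R$, then $t'\Rightarrow_j u$, where $u$ is $t$ with $t_k$ replaced by $t_i$. So $j$ is blocked at $t'$, a contradiction. Symmetrically, $(t_k,t'_j)\in R$ would imply that $i$ is blocked at $t$. Hence $t\Rightarrow_i t'$ and $t'\Rightarrow_j t$. It follows that neither $i$ nor $j$ is blocked at $t$ or at $t'$. This contradicts the minimality of one of them.
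\end{proof}

\section{Results}\label{sect:results}

Let $\bB$ be a transitive normal structure.

\begin{definition}
A \emph{ranking} of $\bB$ is a binary relation $\succeq$ on the atoms such that
\begin{itemize}
\item $a\succeq b$ or $b\succeq a$ for all $a,b$, and $\id\succeq a$ only if $a=\id$;
\item $a\succeq b$ implies $a\cv\succeq b\cv$;
\item the set of allowed triples is preserved by the operation
\[a\cdot b:=\begin{cases}a&\text{if }a\succeq b,\\ b&\text{otherwise.}\end{cases}\]
\end{itemize}
The strong components of $\succeq$ are called \emph{layers}.
\end{definition}

A ranking need not be transitive. The layers are linearly ordered, and the lowest one is $\{\id\}$. We write $\ell(a)$ for the layer of $a$. If $\ell(a)>\ell(b)$, then $a\cdot b=b\cdot a=a$. The first two conditions give $a\succeq a\cv$ for all $a$, so layers are closed under converse. The pointwise product of two atomic networks on the same set is an atomic network.

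\begin{definition}
A layer $M\neq\{\id\}$ is \emph{free} if all triples in $M^3$ are allowed. It is an \emph{order layer} if
\begin{itemize}
\item the union $E$ of the lower layers and $F:=E\cup M$ are equivalence relations,
\item $M$ is the disjoint union of a transitive relation ${<}\in\bA$ and its converse $>$, and
\item all triples of atoms contained in $<$ are allowed.
\end{itemize}
\end{definition}

For an order layer, $<$ induces a linear order on the $E$-classes inside each $F$-class, and the only forbidden triangles with all sides in $M$ are the directed cycles.

For a layer $M$ and an atom $c$ put
\[T_c:=\{(a,a')\in M^2\mid a'\le a\circ c\},\qquad S_c:=\{(a,a')\in M^2\mid a'\le c\cv\circ a\}.\]
These relations describe how the atom of a pair $(p,q)$ can change when its \emph{target} $q$, respectively its \emph{source} $p$, moves along $c$. Let $\bD_M$ be the structure on $M$ whose relations are $\{(a,a\cv)\mid a\in M\}$ and all $T_c$ and $S_c$ with $c\ne\id$ and $\ell(c)<M$.

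\begin{definition}
A normal structure is \emph{layered} if it is transitive and has a ranking such that, for every layer $M\ne\{\id\}$,
\begin{enumerate}
\item[(L1)] $M$ is free or an order layer, and
\item[(L2)] $\bD_M$ has no asteroidal triple.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\bB$ be a normal representation of a finite relation algebra $\bA$.
\begin{itemize}
\item If $|B|\le2$, or $\bB$ is layered, or $\bB$ is the double of a layered structure, then $\Nsp(\bA)$ is solvable in Datalog.
\item Otherwise $\bB$ pp-constructs $K_3$. Then $\Nsp(\bA)$ is NP-complete and not expressible in fixed-point logic with counting.
\end{itemize}
\end{theorem}

All conditions in the first item can be checked on the composition table. Indeed, $|B|\le 2$ if and only if every allowed triple contains an atom below $\id$. A transitive $\bB$ is a double if and only if some atom $\pi\ne\id$ satisfies $\pi\circ\pi=\id$ and $\pi\circ a=a$ for all atoms $a\ne\id,\pi$. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:intro}. Solvability in Datalog is equivalent to solvability by $k$-consistency for some $k$~\cite{BD}. We therefore obtain the following answer to the question in~\cite{BK23}, without any complexity-theoretic assumption.

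\begin{corollary}
Given a finite relation algebra $\bA$ with a normal representation, it is decidable whether $\Nsp(\bA)$ is solved by $k$-consistency for some $k$.
\end{corollary}

\begin{example}
The point algebra is layered, with the order layer $\{<,>\}$. The algebra of metric spaces with distances in $\{0,\dots,\delta\}$ is layered: the operation $\cdot$ is the maximum, and each non-zero distance forms a free layer. In RCC5 the proper part relation has no directed cycle, so it would have to lie in an order layer. The symmetric atoms would then form an equivalence relation, which they do not. As RCC5 is not a double, we recover its NP-completeness~\cite{RN}.
\end{example}

\section{Existence of a Ranking}\label{sect:ranking}

In this section we show that a normal structure which is not hard has a ranking, up to the exceptions in Theorem~\ref{thm:main}.

\subsection{Equivalence relations and modules}

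\begin{lemma}[cf.~\cite{BK20}]\label{lem:index}
Let $|B|\ge3$. If an equivalence relation $\theta\in\bA$ has $n$ classes, where $2\le n<\infty$, then $\bB$ is hard.
\end{lemma}

\begin{proof}
Let $\delta$ be the complement of $\theta$. If $n\ge3$, then $\theta$ and $\delta$ interpret $K_n$. If $n=2$, fix distinct $\theta$-equivalent constants $c,c'$, and call $x$ true if $\delta(c,x)$. Then $\theta$ and $\delta$ are Boolean equality and disequality. Consider the formula stating that there are $z_1,z_2,z_3$ with $\theta(x_i,z_i)$ for all $i$ such that consecutive members of $c,z_1,z_2,z_3,c'$ are related by $\id\cup\,\delta$. It defines $x_1\vee x_2\vee x_3$.
\end{proof}

In particular, if $|B|\ge3$ and $\bB$ is not hard, then $\bB$ is transitive and infinite.

\begin{lemma}\label{lem:modules}
Let $\bB$ be transitive and without congruences other than $\id$ and $B^2$. If $\bB$ has a non-trivial module, then there is an atom $s$ such that $\id,s,s\cv$ are the only atoms.
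\end{lemma}

\begin{proof}
For an atom $s\ne\id$ let $\theta_s$ be the equivalence relation generated by the atoms other than $s$ and $s\cv$. It suffices to find $s$ such that $\theta_s$ is a congruence disjoint from $s$.

Suppose first that $B=U\cup V$ for two intersecting proper modules. Then $(U\setminus V)\times V$ is contained in one atom $s$. No $\theta_s$-class crosses an image of the partition $(U\setminus V,V)$ under an automorphism, and every pair in $s$ crosses such an image in the forward direction. So $\theta_s$ is as required.

Now suppose that the union of two intersecting proper modules is always proper. The pairs that lie in a proper module generate a congruence other than $\id$, hence generate $B^2$. So every finite set lies in a proper module. Call an atom $s$ \emph{splitting} if every finite set lies in a module $U$ such that $U\times\{z\}\subseteq s$ for some $z\notin U$. There are finitely many atoms, so some atom is splitting.

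For splitting $s$ put $P_s(z):=\{x\mid xz=s\}$. By homogeneity, any two points of $P_s(z)$ lie in a module contained in $P_s(z)$. So $P_s(z)$ is a module. It contains a copy of every finite substructure of $\bB$.

We may assume that any two sets $P_s(z)$ and $P_s(w)$ intersect. Otherwise, let $t$ be the atom between two disjoint ones. Then $t$ and $t\cv$ are both splitting. As $t\cv$ is splitting, any two sets $P_t(z)$ and $P_t(w)$ intersect, and we replace $s$ by $t$.

If $zw\notin\{s,s\cv\}$, then $w$ lies outside the module $P_s(z)$, and some $x\in P_s(z)$ satisfies $xw=s$. So $P_s(z)\subseteq P_s(w)$, and equality holds by symmetry. Hence $P_s$ is constant on $\theta_s$-classes. Since $z\notin P_s(z)$, the relation $\theta_s$ is disjoint from $s$. A point outside a class is related to each member by $s$ or $s\cv$, and by $s$ to all members or to none. So $\theta_s$ is a congruence.
\end{proof}

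\subsection{Injective polymorphisms}

\begin{lemma}\label{lem:prime}
Let $\bB$ be infinite, not hard, and without non-trivial modules. Then $\bB$ has an injective binary polymorphism.
\end{lemma}

\begin{proof}
We first find a binary polymorphism that depends on both arguments. If all polymorphisms depended on at most one argument, then all unions of orbits would be pp-definable. Coding truth values by the equality or disequality of two points, we would see that $\bB$ is hard. So some polymorphism $g$ depends on its first argument and on another one.

Choose $\bar c$ such that $g(\cdot,\bar c)$ is not constant. Let $\bar c'$ be such that all $c_ic'_i$ are the same atom $r$. Pick $(u,u')\in r$ and automorphisms $\alpha_i$ sending $(u,u')$ to $(c_i,c_i')$. If $g(x,\alpha_2y,\dots,\alpha_ky)$ depends on $y$, we have found what we wanted. Otherwise $g(\cdot,\bar c)=g(\cdot,\bar c')$. Suppose that this happens for all such $\bar c$ and $\bar c'$. Moving along $r$ and back along $r\cv$, we can then change a single entry of $\bar c$ along $r\circ r\cv$ without changing $g(\cdot,\bar c)$. The relations $r\circ r\cv$ generate an equivalence relation with finitely many classes, because points with the same atom to a fixed point are equivalent. By Lemma~\ref{lem:index} it is $B^2$. So $g$ depends only on its first argument, a contradiction.

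Let $f$ be a binary polymorphism that depends on both arguments. The non-empty fibres of the maps $f(\cdot,y)$ and $f(x,\cdot)$ are modules, so each of these maps is injective or constant. If both $f(\cdot,y_0)$ and $f(x_0,\cdot)$ were constant, then $f(x,y_0)=f(x_0,y)$ for all $x,y$. This is impossible because $f$ preserves $\ne$. So we may assume that all maps $f(x,\cdot)$ are injective. Then $f(x,y)=f(x',y')$ implies $y=y'$. Moreover, some $f(\cdot,y_0)$ is injective.

Suppose that a binary polymorphism $h$ takes the same value at $(x,y)$ and $(x',y')$, where $x\ne x'$. Let $\alpha$ be an automorphism that sends this value to $y_0$. Then $(u,v)\mapsto f(u,\alpha h(u,v))$ separates these two points, as well as all points separated by $h$. Starting from the second projection, we obtain for each finite subset of $B^2$ a polymorphism that is injective on it. K\H{o}nig's lemma, applied to the induced atomic networks, and the extension property give an injective polymorphism.
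\end{proof}

\begin{proposition}\label{prop:inj}
Let $\bB$ be transitive and not hard. Then $\bB$ has an injective binary polymorphism, or is the double of a structure that has one.
\end{proposition}

\begin{proof}
We use induction on the number of atoms. The case $|B|\le2$ is clear, so let $B$ be infinite.

Suppose that $\id$ and $B^2$ are the only congruences. By Lemmas~\ref{lem:modules} and~\ref{lem:prime} we may assume that the atoms are $\id,s,s\cv$. As $B$ is infinite, $(s,s,s)$ is allowed. So the lexicographic product $\bB[\bB]$ is an atomic network, and any realisation of it is an injective polymorphism.

Otherwise $\bB=\bB_2[\bB_1]$, where both factors have at least two points, have fewer atoms than $\bB$, and are not hard. If $\bB_2$ were a double, then the preimage in $B$ of one of its two-element classes would be hard by Lemma~\ref{lem:index}. So $\bB_2$ has an injective binary polymorphism. If $\bB_1$ has one as well, we apply the two coordinatewise. If $\bB_1$ is the double of a structure $\bB_1'$ that has one, then $\bB$ is the double of $\bB_2[\bB_1']$, to which the same argument applies.
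\end{proof}

\begin{lemma}\label{lem:ranking}
A transitive normal structure with an injective binary polymorphism has a ranking.
\end{lemma}

\begin{proof}
Put $a\succeq b$ if there are an injective binary polymorphism $f$ and points with $xx'=a$, $yy'=b$ and $f(x,y)f(x',y')=a$. By homogeneity, such an $f$ then exists for every choice of these four points. The first two conditions for a ranking are immediate.

Fix two triangles in $\bB$, and apply an injective binary polymorphism $h$ to them. Suppose that on some side the two triangles have distinct atoms $a\succeq b$, and the image has the atom $b$. There is an injective binary polymorphism $f$ such that $h'(x,y):=f(x,h(x,y))$ produces $a$ on this side. The polymorphism $h'$ is injective, and it produces the atom of the first triangle wherever $h$ does. After at most three such steps, the image has the atom $a$ on every side with $a\succeq b$. On the other sides it has the atom $b$, by the definition of $\succeq$. So $\cdot$ preserves the allowed triples.
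\end{proof}

\section{Verification of the Layer Conditions}\label{sect:layers}

In this section $\bB$ is a transitive normal structure with a fixed ranking, and $M\ne\{\id\}$ is a layer. We show that $\bB$ is hard if (L1) or (L2) fails. For a set $J$ of atoms, $\langle J\rangle$ is the equivalence relation generated by $J$. An atom is \emph{cyclic} if it contains a directed cycle.

\subsection{Triangles and neighbourhoods}

\begin{lemma}\label{lem:tri}
\begin{enumerate}
\item[(a)] If $\ell(b)\le\ell(a)$, then $b\le a\cv\circ a$, $a\le a\circ b$ and $a\le b\circ a$.
\item[(b)] If a triangle has sides $a$ and $b$, and $\ell(b)\le\ell(t)<\ell(a)$, then replacing the side $b$ by $t$ gives a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_t$ be the triangle with $y=z$ and $xy=xz=t$.

(a) Multiplying $\Delta_b$ by the triangle with $x=y$ and $xz=yz=b$ gives a triangle with $xy=xz=yz=b$. If a triangle has $xy=xz=s$ and $t\succeq s$, then multiplying it from the left by $\Delta_t$ changes these two sides to $t$ and keeps $yz$. Following a $\succeq$-chain, we obtain a triangle with $xy=xz=a$ and $yz=b$. This proves the first two inequalities. The third is the converse of the second, applied to $a\cv$ and $b\cv$.

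(b) Layers are closed under converse, so we may assume that $xy=b$ and $xz=a$. Following a $\succeq$-chain, we may also assume that $t\succeq b$. Now multiply from the left by $\Delta_t$.
\end{proof}

By (a), every equivalence relation in $\bA$ is the union of an initial segment of the layers. In particular, these equivalence relations form a chain, and $\langle J\rangle$ is generated by any atom of $J$ in the highest layer that $J$ meets. By (a) and (b), if $\ell(c)\le M$ then $T_c$ and $S_c$ are reflexive, and if $\ell(c)<M$ then they depend only on $\ell(c)$.

\begin{lemma}\label{lem:twins}
Let $a\in M$, $p\in B$, and $N:=\{q\mid pq=a\}$. Let $F$ be the union of the layers up to and including $M$.
\begin{enumerate}
\item[(a)] Let $J\le F$ be closed under converse. Any two $\langle J\rangle$-equivalent points of $N$ are joined by a $J$-path inside $N$.
\item[(b)] If $F$ is not an equivalence relation, then all atoms of $M$ are cyclic.
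\item[(c)] If $c\in M$ is cyclic, then every $c$-edge in $N$ lies on a directed $c$-cycle inside $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K$ be the set of atoms $k\le a\cv\circ a$ such that the ends of some, equivalently every, $k$-edge in $N$ are joined by a $J$-path inside $N$. Then $K$ contains $\id$ and $J$ and is closed under converse. By the extension property,
\begin{equation}\label{eq:K}
(K\circ K)\cap(a\cv\circ a)\le K.
\end{equation}
If $K$ contains an atom of layer at least $M$, then $M\le K$ by Lemma~\ref{lem:tri}(a) and \eqref{eq:K}. Hence $K=a\cv\circ a$, and we are done. Otherwise, consider an atom $k\le K\circ K$. If $\ell(k)\le M$, then $k\le a\cv\circ a$ by Lemma~\ref{lem:tri}(a). If $\ell(k)>M$, the same follows from Lemma~\ref{lem:tri}(b). So $K$ is an equivalence relation by~\eqref{eq:K}, and contains $\langle J\rangle$.

(b), (c) If $F$ is not an equivalence relation, there is an atom $m\le F\circ F$ with $\ell(m)>M$. By Lemma~\ref{lem:tri}(b), $m\le b\circ b'$ for all $b,b'\in M$. So for $c\in M$, the directed $c$-cycle of length four with both diagonals labelled $m$ is an atomic network. It remains one after we add a vertex with atom $a$ to the four others. If $F$ is an equivalence relation, such a vertex can be added to any $c$-cycle, by Lemma~\ref{lem:tri}(a). In both cases (c) follows from the extension property.
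\end{proof}

\subsection{Order layers}

\begin{proposition}\label{prop:order}
If some $c\in M$ is not cyclic, then $M$ is an order layer or $\bB$ is hard.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:twins}(b), $F$ is an equivalence relation. Let $<$ be the transitive closure of $c$, a strict partial order contained in $F$. It is contained in $M$. Otherwise, a shortest $c$-path whose ends are related by an atom $t$ of a lower layer gives $t\le b\circ c$, where $b\in M$ is contained in $<$. Then $t\cv\le b\circ c$ by Lemma~\ref{lem:tri}(b), so $<$ contains both $t$ and $t\cv$, which is impossible.

\smallskip
{\bf Claim.} Let $u$ and $v$ be atoms contained in $<$ and $>$, respectively. Let $J$ be closed under converse with $\langle J\rangle=F$, and suppose that no triangle has $pq=u$, $pq'=v$ and $qq'\in J$. Then $\bB$ is hard.

\smallskip
By Lemma~\ref{lem:twins}(a), iterating the relation ``$pq,pq'\in\{u,v\}$ and $qq'\in J\cup\id$'' pp-defines the relation $Q(p,q,q')$ stating that $pq=pq'\in\{u,v\}$. Let $R(p,y,y')$ be the relation
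\[\exists q,q'\,\big(Q(p,q,q')\wedge q<y<q'\wedge q<y'<q'\big).\]
It implies that $y$ and $y'$ are both above $p$ or both below $p$.

Since $(c,c,c)$ is allowed, $\bB$ contains a copy of $\mathbb Q$ ordered by $c$. On this copy the converse implication holds too. Indeed, if $y,y'$ are above $p$, choose $q$ with $pq=u$ and $qy=qy'=c$, and choose $q'$ with $pq'=yq'=y'q'=u$. These points exist by Lemma~\ref{lem:tri}(a). The case that $y,y'$ are below $p$ is dual. So $R(x,y,z)\wedge R(z,x,y)$ defines betweenness on this copy of $\mathbb Q$. On all of $B$ it implies betweenness with respect to any linear extension of $<$. The structure on $B$ with this relation is therefore homomorphically equivalent to $(\mathbb Q;\mathrm{Betw})$. This proves the claim.

\smallskip
Suppose that $\bB$ is not hard. Let $J:=F\setminus({<}\cup{>})$. The claim with $u=c$ and $v=c\cv$ shows that $\langle J\rangle\ne F$. Every atom of $M$ generates $F$, so $\langle J\rangle$ is disjoint from $M$. Hence $M={<}\cup{>}$, and the lower layers form an equivalence relation.

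Finally, suppose that $a,b,d$ are atoms in $<$ with $b\not\le a\circ d$. Let $qq'=b$. Then $pq=a\cv$ and $pq'=d$ is impossible by assumption. Also $pq=d$ and $pq'=a\cv$ is impossible, as it gives $p<q<q'<p$. So the claim applies with $u=d$, $v=a\cv$ and $J=\{b,b\cv\}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:direction}
Let $M$ be an order layer, $a\in M$, and $\ell(b)\le M$. Then $a\cdot b$ lies in $<$ if and only if $a$ does.
\end{lemma}

\begin{proof}
Otherwise $a\cdot b=b$, and $a,b\in M$ point in opposite directions. The triples $(a,a,a)$ and $(b,b,a\cv)$ are allowed, but their product $(b,b,a)$ is a directed cycle.
\end{proof}

\subsection{Copying truth values}

For the rest of this section we assume that every layer other than $\{\id\}$ is an order layer or consists of cyclic atoms. By Proposition~\ref{prop:order}, this holds unless $\bB$ is hard.

We want to use the choice between two atoms on a pair of points as a Boolean variable. The next lemma shows that such a choice can be copied from one pair to another. Let $\Lambda$ be one of the following sets of atoms:
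\begin{enumerate}
\item[(i)] all $c\ne\id$ with $\ell(c)<M$; or
\item[(ii)] $M$ itself, provided that all its atoms are cyclic.
\end{enumerate}
Let $C$ be a strong component, with at least two vertices, of the pair digraph of $(M;(T_c,S_c)_{c\in\Lambda})$. Let $E_t$ be the equivalence relation generated by those $c\in\Lambda$ for which $T_c$ gives an arc inside $C$. Define $E_s$ likewise from the relations $S_c$. Fix constants $p_0,q_0$ with $p_0q_0\in M$. Let $X$ be the $E_s$-class of $p_0$ and $Y$ the $E_t$-class of $q_0$. An \emph{$a$-pair} is an element of $a\cap(X\times Y)$.

\begin{lemma}[Copying lemma]\label{lem:copy}
For all $(a,b),(a',b')\in C$, the following relation on pairs $e,e'$ is pp-definable with the constants $p_0,q_0$: either $e$ is an $a$-pair and $e'$ an $a'$-pair, or $e$ is a $b$-pair and $e'$ a $b'$-pair.
\end{lemma}

\begin{proof}
A \emph{link} from $(a,b)$ to $(a',b')$ is a relation, pp-definable with $p_0,q_0$, between the $a$- and $b$-pairs and the $a'$- and $b'$-pairs that relates no $a$-pair to a $b'$-pair. It is \emph{full} if it contains the relation in the statement. Links compose.

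An arc of $C$ given by $T_c$ yields a link: keep the source and move the target along $c$. An arc given by $S_c$ yields a link in the same way. Under these links each $a$-pair is related to some $a'$-pair, each $a'$-pair is reached from some $a$-pair, and likewise for $b$ and $b'$. So it suffices to find one full link from a vertex of $C$ to itself. Composing it with walks in $C$ gives full links in both directions between any two vertices of $C$, and their conjunction is the required relation.

Suppose that $T_c$ gives an arc $(a,b)\to(a',b')$ in $C$. As $T_c$ is reflexive, it also gives arcs $(a,b)\to(a,b')\to(a',b')$. So $(a,b')\in C$. Since $(a,b')\notin T_c$, moving the target along $c\cup\id$ is a link from $(a,b')$ to itself. In case (i) we may also allow $c\cv$. By Lemma~\ref{lem:twins}(a) and (c), the transitive closure of this link relates any two pairs with the same source, the same atom in $\{a,b'\}$, and $\langle c\rangle$-equivalent targets. The same holds for $S_c$, with sources and targets exchanged.

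By symmetry, assume that $E_t\le E_s$. We have found a link $P$ from some $\beta\in C$ to itself that relates all pairs with the same atom and the same target. If $E_t=\id$, then $P$ is full. Otherwise there is also a link $Q$ from some $\gamma\in C$ to itself that relates all pairs with the same atom and the same source. Let $W$ be the composition of $P$, a walk in $C$ from $\beta$ to $\gamma$, $Q$, a walk in $C$ from $\gamma$ to $\beta$, and $P$.

Fix an entry $d$ of $\beta$, and let $Y_d$ be the set of targets of $d$-pairs. We may assume that $Y_d\neq\emptyset$. Whether $W$ relates two $d$-pairs depends only on their targets. This defines a relation $W_d$ on $Y_d$, which is preserved by all automorphisms that fix $X$ and $Y$ setwise. We show that $W_d^n=Y_d^2$ for all large $n$; then some power of $W$ is full. Let $Z$ be the union of the atoms that meet $W_d$.

\smallskip
{\bf Claim 1.} $Z^n=E_t$ for all large $n$.

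\smallskip
We have $Z\le Z\circ Z$ by Lemma~\ref{lem:tri}(a). So it suffices to show that the transitive closure of $Z$ is $E_t$. Take a sequence of pairs that witnesses $W$ between two $d$-pairs, in which the steps $P$ and $Q$ change nothing. View it as an atomic network on source variables and target variables. Each step introduces one new variable; in particular, $Q$ introduces a new target variable. Let $q$ and $q'$ be the first and the last target.

In case (i), choose $c\in\Lambda$ with $\langle c\rangle=E_t$, and choose $(u,u')\in c$. Form a second network by sending the target variables from the step $Q$ onwards to $u'$, and all other variables to $u$. Multiply the first network from the left by the second. The atoms of the pairs in the sequence do not change, because $\ell(c)<M$. The atoms along which sources and targets move do not change either, except that the step $Q$ now moves along $c$. Realising the product with the first pair in its old position, we get $c\cdot qq'\in Z$. Similarly $c\cv\cdot qq'\in Z$.

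Both atoms lie in the same layer and generate $E_t$. If they are cyclic, we are done. Otherwise their layer is an order layer. It contains $c$, because $\langle c\rangle=E_t$. By Lemma~\ref{lem:direction} the two atoms point in opposite directions. So their composition contains the converse of the first, and again we are done.

In case (ii) we have $E_t=\langle M\rangle$. Each atom prescribed between $q'$ and another variable lies in $M$. By Lemma~\ref{lem:tri}(a) there is a point $q''$ with the same atoms to these variables and with $q'q''\in M$. Then $qq',qq''\in Z$, so $\langle Z\rangle=\langle M\rangle$. Hence some $z\in Z$ generates $\langle M\rangle$. If $\ell(z)$ were an order layer, it would equal $M$, which is excluded. So $z$ is cyclic, and the claim follows.

\smallskip
If $M\le E_t$, then $E_s=E_t$ and $X=Y=Y_d$. By homogeneity $W_d=Z\cap Y^2$, and Claim~1 finishes the proof. So assume that all layers of $E_t$ are below $M$.

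\smallskip
{\bf Claim 2.} For all $q,q'\in Y_d$ there is $x\in X$ with $xq=xq'=d$.

\smallskip
If $M\le E_s$, then any point $x$ with $xq=xq'=d$ lies in $X$, and one exists by Lemma~\ref{lem:tri}(a). Otherwise, choose $p,p'\in X$ with $pq=p'q'=d$. Extend $\{p,q,q'\}$ by a point $x$ with $px=pp'$ and $xq=xq'=d$. The triangle on $p,x,q'$ is a copy of the one on $p,p',q'$. The two other new triangles are allowed by Lemma~\ref{lem:tri}(a). This proves the claim.

\smallskip
By Claim~2 and homogeneity, any two pairs in $Y_d^2$ with the same atom are conjugate under an automorphism that fixes $X$ and $Y$ setwise. So $W_d=Z\cap Y_d^2$. Let $q,q'\in Y_d$, and take $x$ as in Claim~2. By Claim~1 there is a $Z$-walk of length $n$ from $q$ to $q'$. Add a vertex with atom $d$ to all points of this walk. By Lemma~\ref{lem:tri}(a) the result is an atomic network. Realising it over $x,q,q'$ gives a $Z$-walk of length $n$ from $q$ to $q'$ inside $Y_d$.
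\end{proof}

\subsection{Hardness}

\begin{proposition}\label{prop:free}
If all atoms of $M$ are cyclic and $M$ is not free, then $\bB$ is hard.
\end{proposition}

\begin{proof}
Let $a,b,c\in M$ with $b\not\le a\circ c$, equivalently $c\cv\not\le b\cv\circ a$. Take $\Lambda=M$. We have the arcs
\[(a,b)\xrightarrow{T_c}(c,b)\xrightarrow{S_{a\cv}}(a,b)
\quad\text{and}\quad
(a,b)\xrightarrow{S_b}(b\cv,c\cv)\xrightarrow{T_a}(a,c\cv)\xrightarrow{T_c}(a,b).\]
For each arc, the two required memberships hold by Lemma~\ref{lem:tri}(a), and the required non-membership is the forbidden triangle. Let $C$ be the strong component of $(a,b)$. Then $E_s=E_t=\langle M\rangle$ and $X=Y$.

Code truth values by $c$-pairs and $b$-pairs. Lemma~\ref{lem:copy} defines equality of truth values. Applied to $(c,b)$ and $(b\cv,c\cv)$, with the second pair read backwards, it defines disequality. It also lets us pass between this coding and the coding by $a$-pairs and $b$-pairs.

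Consider the triangles in $X$ with $xy,xz\in\{a,b\}$ and $yz\in\{b,c\}$. Let $\rho$ be the set of possible truth values of the three statements $xy=a$, $xz=b$ and $yz=c$. Then $111\notin\rho$, while $011,101,110,010\in\rho$ by Lemma~\ref{lem:tri}(a). The majority of $011,101,110$ is $111$, and $011\oplus110\oplus010=111$. So $\bB$ pp-interprets with constants the hard structure $(\{0,1\};\ne,\rho)$.
\end{proof}

\begin{proposition}\label{prop:ast}
If $\bD_M$ has an asteroidal triple, then $\bB$ is hard.
\end{proposition}

\begin{proof}
Let $t$ be an asteroidal triple. Its entries are distinct. Taking converses exchanges $T_c$ and $S_c$. So we can delete a converse step from a leg if we replace the rest of the leg by its converse. Hence we may assume that the three legs use only relations $T_c$ and $S_c$.

Let $\{i,j,k\}=\{1,2,3\}$. The $i$-th leg gives walks in the pair digraph of $\bD_M$ from $(t_i,t_j)$ and from $(t_i,t_k)$ to the same invertible pair. From there we reach its reverse, and then $(t_j,t_i)$ and $(t_k,t_i)$ by contraposition. So all these walks lie in one strong component.

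An arc given by some $T_c$ or $S_c$ that lies on a closed walk also lies on a closed walk without converse steps. Indeed, start the closed walk with this arc and delete the converse steps as above. If the resulting walk ends at the converse of its starting point, append its converse.

Now take $\Lambda$ as in (i). By the previous paragraph, the two walks from the $i$-th leg lie in one strong component for $\Lambda$. So $(t_i,t_j)$ and $(t_i,t_k)$ are strongly connected, and by contraposition so are $(t_j,t_i)$ and $(t_k,t_i)$. Hence a single strong component $C$ contains all six pairs $(t_i,t_j)$ and the walks from all three legs.

Apply Lemma~\ref{lem:copy} with $p_0q_0=t_1$. Walking in $C$ shows that every atom occurring in $C$ meets $X\times Y$. Since $C$ is closed under reversing pairs, we obtain a Boolean domain with equality and disequality. Its values can be copied to and from every vertex of $C$.

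Build a pp-formula as follows. Take a central pair in $X\times Y$ with atom in $\{t_1,t_2,t_3\}$. For each leg attach a sequence of pairs, moving the source or the target as the leg prescribes, with a new variable at each step. Restrict the atom of each pair to the entries of the corresponding triple of the leg. Call the $i$-th leg \emph{true} if its last pair has the $i$-th entry of the last triple as its atom. Let $\rho\subseteq\{0,1\}^3$ be the resulting relation.

If the central atom is $t_i$, then the $i$-th leg is forced to be true. So $000\notin\rho$. Following the $i$-th entries along all legs shows that $100,010,001\in\rho$. So the majority operation does not preserve $\rho$. Suppose that $x\oplus y\oplus z$ preserves $\rho$. Then $111\in\rho$, say with central atom $t_1$. The legs share only the central pair, so we can change the third leg to follow the first entries. This gives $110\in\rho$, and hence $000=110\oplus100\oplus010\in\rho$, a contradiction. So $\bB$ is hard.
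\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:main}]
Suppose that $|B|\ge3$ and that $\bB$ is not hard. By Lemma~\ref{lem:index}, $\bB$ is transitive. By Proposition~\ref{prop:inj} and Lemma~\ref{lem:ranking}, there is a structure $\bB'$ with a ranking such that $\bB$ is $\bB'$ or the double of $\bB'$. The structure $\bB'$ is not hard. It satisfies (L1) by Propositions~\ref{prop:order} and~\ref{prop:free}, and (L2) by Proposition~\ref{prop:ast}. So $\bB'$ is layered.
\end{proof}

\section{Expressibility in Datalog}\label{sect:datalog}

Let $\bB$ be layered. We first solve a relaxation that ignores cycles in the order layers, and then remove these cycles. Call a triple of atoms \emph{weakly allowed} if it is allowed or lies in $M^3$ for some layer $M$. Let $\bT$ be the finite structure on the atoms whose relations are all unary relations, the graph of the converse operation, and the set of weakly allowed triples.

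\begin{lemma}\label{lem:relax}
The operation $\cdot$ is a polymorphism of $\bT$, and $\Csp(\bT)$ is solvable in Datalog.
\end{lemma}

\begin{proof}
Consider a product of two weakly allowed triples, one of which lies in $M^3$. If the product lies within one layer, it is weakly allowed. Otherwise the other factor is allowed and has a side above $M$. Replace the factor from $M^3$ by an allowed triple $(a,a,a)$ with $a\in M$. The new product is allowed, and differs from the old one only on sides in $M$. So the old one is allowed by Lemma~\ref{lem:tri}(b).

For each layer $M\neq\{\id\}$ choose a conservative ternary polymorphism $g_M$ of $\bD_M$, and let $g_{\{\id\}}$ be the trivial operation. For atoms $x,y,z$ whose highest layer is $M$, put
\[G(x,y,z):=g_M\big((x\cdot y)\cdot z,\ (y\cdot z)\cdot x,\ (z\cdot x)\cdot y\big).\]
Then $G$ is conservative and commutes with converse. Given three weakly allowed triples, the three inner products are weakly allowed triples that have the same layer on each side. Let $M$ be the highest of these layers.
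\begin{itemize}
\item If all three sides are in $M$, the result is weakly allowed by definition.
\item If exactly two sides are in $M$, the result is allowed. Indeed, $g_M$ preserves $T_c$, and $T_c$ depends only on the layer of the third side $c$.
\item If exactly one side is in $M$, the result agrees on this side with one of the three inner products. It is allowed by Lemma~\ref{lem:tri}(b).
\end{itemize}
So $G$ is a polymorphism of $\bT$.

Let $a\ne b$ be atoms. If only one of $a\succeq b$ and $b\succeq a$ holds, then $\cdot$ is a semilattice operation on $\{a,b\}$. Otherwise $a$ and $b$ lie in one layer $M$, and $G$ agrees with $g_M$ on $\{a,b\}$. By (L2) and Lemma~\ref{lem:dat}, we can choose $g_M$ so that it is the majority operation there, or a semilattice operation with a dummy argument. Now Theorem~\ref{thm:bul} applies.
\end{proof}

\begin{proof}[Proof of the first item of Theorem~\ref{thm:main}]
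If $|B|\le2$, the problem is a fragment of 2-SAT, which is in Datalog. Let $\bB$ be layered, and consider an instance with variable set $V$. Keep a list $L(x,y)\in\bA$ for every pair of variables. Initially it is the intersection of the constraints on $(x,y)$, and of $\id$ if $x=y$.

A \emph{weak solution} chooses atoms $s(x,y)\le L(x,y)$ so that $s(y,x)=s(x,y)\cv$ and all triples $(s(x,y),s(y,z),s(x,z))$ are weakly allowed. Apply the following rules as long as they change a list, and reject if a list becomes empty.
\begin{enumerate}
\item Intersect $L(x,z)$ with $L(z,x)\cv$ and with $L(x,y)\circ L(y,z)$.
\item Remove an atom $a$ from $L(x,y)$ if no weak solution has $s(x,y)=a$.
\end{enumerate}
Both rules preserve all solutions. They can be implemented in Datalog, with one binary predicate for each statement $L(x,y)\le R$, where $R\in\bA$. For rule~2, note that weak solutions are the solutions of an instance of $\Csp(\bT)$ on $V^2$. For each atom $a$ we run the program from Lemma~\ref{lem:relax} on this instance together with the constraint $s(x,y)=a$, carrying $x$ and $y$ as two additional arguments.

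Suppose that the procedure stops without rejecting. Call a weak solution \emph{generic} if each $s(x,y)$ lies in the highest layer that meets $L(x,y)$. By rule~2 and Lemma~\ref{lem:relax}, the product of all weak solutions is a generic weak solution $s$.

Let $M$ be an order layer, with equivalence relations $E\le F$. The conditions $s(x,y)\le E$ and $s(x,y)\le F$ partition $V$ into \emph{$E$-blocks} and \emph{$F$-blocks}, which are the same for all generic weak solutions. Write $x\sqsubseteq y$ if $L(x,y)\le E\cup{<}$. By rule~1 this is a preorder, and its equivalence classes are the $E$-blocks. Extend it to a linear order of the $E$-blocks within each $F$-block.

Suppose that the block $X$ precedes the block $Y$, and pick $x\in X$ and $y\in Y$. Since $y\not\sqsubseteq x$, the list $L(x,y)$ meets $<$. By rule~2 there is a weak solution $t$ with $t(x,y)$ in $<$. Then $t\cdot s$ is generic, and $(t\cdot s)(x,y)$ is in $<$ by Lemma~\ref{lem:direction}. The same then holds for all pairs in $X\times Y$. Replace $s$ by $t\cdot s$ on $X\times Y$ and $Y\times X$, and do this simultaneously for all such $X$ and $Y$.

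Consider a triangle with a side in $M$ after this change. If it has a side above $M$, it is allowed by Lemma~\ref{lem:tri}(b). If it has two sides in $M$ and one below, then the two sides come from one generic weak solution, and it is allowed by the same lemma. It cannot have one side in $M$ and two below, as $E$ is transitive. If all its sides are in $M$, it is not a directed cycle, and hence allowed.

The new $s$ is again a generic weak solution, and is unchanged outside $M$. After treating every order layer, $s$ is an atomic network by (L1). Any realisation of it solves the instance. Note that this solution identifies $x$ and $y$ only if $L(x,y)=\id$.

Finally, let $\bB$ be the double of a layered structure $\bB'$, with congruence $\theta$. Apply rule~1 in $\bA$, and apply rule~2 to the images of the lists in $\bB'$, removing the preimages of the deleted atoms. If no list becomes empty, then the images are stable under both rules for $\bB'$. So there is a solution in $\bB'$ that identifies $x$ and $y$ only if $L(x,y)\le\theta$. On each set of identified variables, the lists form a path-consistent binary instance over a two-element set, which has a solution. Together these solutions lift the solution in $\bB'$ to a solution in $\bB$.
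\end{proof}

\section{Future Work}

Our proof uses that constraints are binary and that $\bB$ is described by its triangles. We propose two larger classes.
\begin{itemize}
\item First-order expansions of normal structures, or more generally of finitely bounded homogeneous binary structures in which all unions of orbits of pairs are relations. This would be an infinite-domain counterpart of Bulatov's theorem on conservative CSPs~\cite{Bul11}. Linear equations occur in this class, so Datalog no longer suffices.
\item Finite relation algebras without a normal representation. Further tractable cases are known~\cite{Four}, and both Lemma~\ref{lem:modules} and Lemma~\ref{lem:copy} depend on homogeneity. We do not know whether every network satisfaction problem is in P or NP-hard.
\end{itemize}
We also ask for the least $k$ such that $k$-consistency solves the network satisfaction problem of every layered structure, if there is one.

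\end{document}
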